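# Spikes of strongly monitored quantum systems in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fine structure of diffusive quantum trajectories in the limit of strong non-demolition measurement. In this limit the state jumps between pointer states and also makes short excursions of order one, called spikes. The law of the spikes was known for models that reduce to a one-dimensional diffusion. We treat any finite number of pointer states, and countably many with unbounded operators. We allow coherent and dissipative perturbations, and inefficient detectors. We prove that the graph of the trajectory, with the phases of the coherences removed, converges in law for the Hausdorff metric. Each spike involves exactly two pointer states, the heights form Poisson processes, and each spike carries an independent degree of coherence whose law we identify. The proofs compare systems of stochastic interacting wave functions in the Hilbert space where they solve a linear equation. We give two examples: the Wonham filter and a driven cavity.

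*Keywords:* stochastic master equation, quantum jumps, spikes, strong noise limit, Poisson approximation, unbounded operators

## 1. Introduction

We study quantum systems that are monitored much faster than they evolve. For most of the time, the state of such a system is close to an eigenvector of the measured observable, called a pointer state. Our aim is to describe all the departures from these states, including those that do not end in a jump.

### 1.1 Framework

The conditional state of a system with Hamiltonian $H$ and coupling operators $L_1,\dots,L_M$ satisfies the stochastic master equation

$$
d\rho_t=\Big(G\rho_t+\rho_tG^*+\sum_{\ell=1}^M L_\ell\rho_tL_\ell^*\Big)dt+\sum_{\ell=1}^m\big(L_\ell\rho_t+\rho_tL_\ell^*-2\Re\operatorname{Tr}(L_\ell\rho_t)\rho_t\big)dW^\ell_t, \tag{1}
$$

where $G=-\mathrm iH-\frac12\sum_\ell L_\ell^*L_\ell$ and the $W^\ell$ are independent Brownian motions [2]. The channels $\ell\le m$ are recorded and the others are lost. A detector of efficiency $\eta$ corresponds to a recorded channel $\sqrt\eta L$ and a lost channel $\sqrt{1-\eta}L$.

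If all the operators are diagonal in one basis, and the record distinguishes the basis vectors, then $\rho_t$ collapses to one of them [7]. Suppose now that a diagonal measurement of large strength competes with non-diagonal terms. Bauer, Bernard and Tilloy [4] computed the rates of the resulting jumps (see [1] for discrete time). Benoist et al. [6] proved, in finite dimension, that $\rho$ converges to a Markov chain on the pointer states. Their convergence is in the Meyer–Zheng topology, which ignores what happens on sets of times of small measure.

This topology misses a persistent effect. For a qubit, Tilloy, Bauer and Bernard [17, 5] found that the populations make excursions whose duration vanishes but whose height does not. They predicted that the heights $h$ of these spikes form a Poisson process with intensity proportional to $h^{-2}dh\,dt$. Spike laws for one-dimensional diffusions were established by Bauer and Bernard [3], Kolb and Liesenfeld [12], and Bernardin et al. [8]. The last paper proves convergence of the graph for the Hausdorff metric; see also [9] for the two-state Wonham filter.

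These works use one-dimensional tools, such as scale functions, local times and time changes. To our knowledge, the spike problem has remained open for three or more levels, and for a qubit whose state does not reduce to a scalar diffusion.

Our starting point is the description of (1) given by Mora [14]. Write $\rho_0=\sum_n|\phi^n_0\rangle\langle\phi_0^n|$, and solve

$$
d\phi^n_t=G\phi^n_t\,dt+\sum_{\ell=1}^ML_\ell\phi^n_t\,dB^\ell_t \tag{2}
$$

with the same Brownian motions for all $n$. The idea of [14] is to regard $(\phi^n_t)_n$ as a single vector in $L^2(\mathbb N;\mathfrak h)$, where $\mathfrak h$ is the state space. Its squared norm is the density of the physical probability, and its normalization is a system of interacting wave functions that generates $\rho_t$. In [14] this yields solutions of (1) with unbounded coefficients (see also [13]). Lost channels can be included by averaging over their noises, a standard device used recently in [11].

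### 1.2 Contributions of the paper

We solve the spike problem in arbitrary dimension. Let $\lambda_{ij}$ be the rate of the jumps from $i$ to $j$. Theorem 2.2 establishes the following picture.

- A spike or a jump involves exactly two pointer states.
- While the system is at $i$, the spikes towards $j$ form a Poisson process with intensity $\lambda_{ij}h^{-2}dh\,dt$.
- Along a spike, the ratio $|\rho_{ij}|^2/(\rho_{ii}\rho_{jj})$ is constant. It vanishes if a strong lost channel distinguishes $i$ from $j$. Otherwise it is a random variable, independent of the height, whose law we identify.

The theorem covers the setting of [6]. It also covers countably many pointer states with unbounded operators, where we are not aware of an earlier proof even of the convergence to a jump process.

The method rests on one observation. The distance between two vectors of the lifted space controls the distance between the states that they generate. It also controls the difference between the square roots of the probabilities that they give to an event. A first-order expansion of (2) therefore computes the probabilities of rare excursions with small relative error. In infinite dimension, the parallelogram law in the same space reduces the problem to a finite one.

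Section 2 contains the results and two examples, and Section 3 contains the proofs.

## 2. Main results

### 2.1 The strong measurement regime

Let $\mathfrak h=\ell^2(I)$, where $I$ is finite or countable. Let $(e_j)$ be the canonical basis and $P_j=|e_j\rangle\langle e_j|$. For a density operator $\rho$ we set

$$
p_j(\rho)=\rho_{jj},\qquad c_{ij}(\rho)=\frac{|\rho_{ij}|^2}{\rho_{ii}\rho_{jj}}\in[0,1],\qquad [\rho]=\big(|\rho_{jk}|\big)_{j,k\in I},
$$

with $0/0=0$. Distances between states are measured in the Hilbert–Schmidt norm.

**Hypothesis 1.** The coefficients depend on a parameter $\gamma\to\infty$ through

$$
H=\gamma^2D^\gamma+\gamma K^\gamma,\qquad L_\ell=\gamma N_\ell^\gamma+V_\ell^\gamma ,
$$

and the following conditions hold.

- **(H1.1)** $D^\gamma$ and $N^\gamma_\ell$ are diagonal, and $D^\gamma$ and $K^\gamma$ are Hermitian. The entries of $K^\gamma$ and $V^\gamma_\ell$ vanish outside the edges of a fixed locally finite graph on $I$ without loops.
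- **(H1.2)** For some $\kappa\in(0,1]$, each entry of these matrices converges with error $O(\gamma^{-\kappa})$. We denote the limits by $D,K,N_\ell,V_\ell$, and the diagonal entries of $D$ and $N_\ell$ by $\omega_j$ and $n_{\ell j}$.
- **(H1.3)** The vectors $r_j=(\Re n_{\ell j})_{\ell\le m}\in\mathbb R^m$ are distinct.

Diagonal terms of lower order are absorbed in $D^\gamma$ and $N_\ell^\gamma$. In particular, the three time scales of [6] fit Hypothesis 1 with $\kappa=1/2$.

For an ordered pair $i\ne j$ we define

$$
\begin{aligned}
z_\ell&=n_{\ell j}-n_{\ell i},\\
a&=-\mathrm i(\omega_j-\omega_i)+\sum_\ell\Big(\bar n_{\ell i}n_{\ell j}-\tfrac12|n_{\ell i}|^2-\tfrac12|n_{\ell j}|^2\Big),\\
g&=-\mathrm iK_{ji}+\sum_\ell\Big(\bar n_{\ell i}(V_\ell)_{ji}-\tfrac12\bar n_{\ell j}(V_\ell)_{ji}-\tfrac12n_{\ell i}\overline{(V_\ell)_{ij}}\Big),\\
w_\ell&=(V_\ell)_{ji}-z_\ell\, g/a .
\end{aligned}
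$$

Note that $2\Re a=-\sum_\ell|z_\ell|^2<0$. We set

$$
\lambda_{ij}=\sum_{\ell=1}^M|w_\ell|^2,\qquad \Gamma_{ij}=\sum_{\ell>m}|w_\ell|^2,\qquad \beta_{ij}=\sum_{\ell>m}|z_\ell|^2,\qquad \lambda_i=\sum_{j\ne i}\lambda_{ij}.
$$

We realize $B^1,\dots,B^M$ on a product of Wiener spaces $(\Omega_o\times\Omega_u,\mathbb Q)$, whose first factor carries the recorded noises. Let $(\mathcal G_t)$ be the augmented filtration of $B^1,\dots,B^m$. We read (2) coordinate by coordinate, which makes sense by (H1.1).

**Hypothesis 2.** The initial state $\rho_0$ is fixed, and the following conditions hold.

- **(H2.1)** For each $\gamma$, equation (2) has an adapted solution with continuous paths in $L^2(\mathbb N;\mathfrak h)$ whose squared norm is a martingale.
- **(H2.2)** The Markov chain with rates $\lambda_{ij}$ does not explode.

**Remark 2.1.** Hypothesis 2 is automatic when $I$ is finite. In general, (H2.1) follows from Theorem 3.1 of [14] if there is a self-adjoint operator $\mathsf C\ge0$ with these properties:

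- $\operatorname{Tr}(\mathsf C\rho_0\mathsf C)<\infty$.
- $G$ and the $L_\ell$ are $\mathsf C$-bounded, and $2\Re\langle x,Gx\rangle+\sum_\ell\|L_\ell x\|^2=0$ on the domain of $\mathsf C$.
- On a core of $\mathsf C^2$, the form $2\Re\langle \mathsf C^2x,Gx\rangle+\sum_\ell\|\mathsf CL_\ell x\|^2$ is at most a constant times $\|x\|^2+\|\mathsf Cx\|^2$.

The constants may depend on $\gamma$.

Put $\mathcal K_0=L^2(\Omega_u;\ell^2(\mathbb N))$ and $\mathcal K=\ell^2(I;\mathcal K_0)$. For a fixed record, $\phi_t=(\phi^n_t)_n$ is a vector of $\mathcal K$ with coordinates $\phi_t(j)\in\mathcal K_0$. The quantum trajectory and its law are given by

$$
(\varrho_t)_{jk}=\langle\phi_t(k),\phi_t(j)\rangle,\qquad \rho^\gamma_t=\frac{\varrho_t}{\|\phi_t\|_{\mathcal K}^2},\qquad d\mathbb P=\|\phi_t\|^2_{\mathcal K}\,d\mathbb Q\ \text{ on }\mathcal G_t. \tag{3}
$$

For finite $I$, equation (1) has a unique strong solution in the set of density matrices. This solution is a strong Markov process, and its law is that of (3) under $\mathbb P$ [2, Chapters 3 and 5]. For infinite $I$, (3) is the model of [14], averaged over the lost channels.

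### 2.2 The spike process

We first define the law $\mu_{ij}$ of the coherence of a spike. If $\beta_{ij}>0$ or $\lambda_{ij}=0$, then $\mu_{ij}$ is the Dirac mass at $0$.

In the remaining case, let $\widetilde B$ be a two-sided Brownian motion in $\mathbb R^m$ and put $b=r_j-r_i$. Writing $x\cdot y=\sum_{\ell\le m}x_\ell y_\ell$, we set

$$
Y_t=\widetilde B_t+2b\max(t,0),\qquad E_t=\exp\big(z\cdot Y_t+(a-\tfrac12z\cdot z)t\big),
$$

$$
U=\int_{\mathbb R}E_t^{-1}\,(w\cdot dY_t-z\cdot w\,dt),\qquad Z=\int_{\mathbb R}|E_t|^{-2}dt .
$$

Then $\mu_{ij}$ is the unique probability measure on $[0,1]$ such that, for every continuous $\psi$,

$$
\int(1-c)\psi(c)\,\mu_{ij}(dc)=\frac{\Gamma_{ij}}{\lambda_{ij}}\,\mathbb E\,\psi\Big(\frac{|U|^2}{|U|^2+\Gamma_{ij}Z}\Big). \tag{4}
$$

The right-hand side is read as $0$ when $\Gamma_{ij}=0$. Lemma 3.3 gives a meaning to $U$ and proves that $\mu_{ij}$ exists. Taking $\psi=1$ shows that $\mu_{ij}$ has mean $1-\Gamma_{ij}/\lambda_{ij}$.

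A spike will move along an arc of the form

$$
\mathsf A_{ij}(x,c)=(1-x)P_i+xP_j+\sqrt{c\,x(1-x)}\,\big(|e_i\rangle\langle e_j|+|e_j\rangle\langle e_i|\big),\qquad 0\le x\le1 .
$$

**Definition 2.1.** Let $\Pi_{ij}$, $i\neq j$, be independent Poisson processes on $(0,\infty)\times(0,1]\times[0,1]$ with intensities

$$
\lambda_{ij}\,dt\;\big(h^{-2}dh+\delta_1(dh)\big)\,\mu_{ij}(dc).
$$

Let $X_0$ be independent of them, with law $(p_j(\rho_0))_j$. A point $(t,h,c)\in\Pi_{ij}$ is *active* if $X_{t-}=i$. The process $X$ jumps from $i$ to $j$ at the active points with $h=1$, and is constant between these times.

For $0<T_0<T$, the *spike graph* $\mathcal S$ is the union of $\{(t,P_{X_t}):T_0\le t\le T\}$ and the arcs

$$
\{t\}\times\{\mathsf A_{ij}(x,c):0\le x\le h\},
$$

taken over all active points $(t,h,c)\in\Pi_{ij}$ with $T_0\le t\le T$.

Thus $X$ is the Markov chain with rates $\lambda_{ij}$. Points of height at least $\alpha$ occur in $\Pi_{ij}$ at the finite rate $\lambda_{ij}/\alpha$, so $\mathcal S$ is compact.

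### 2.3 Convergence to the spike process

The first theorem describes the exit from a neighbourhood of a pointer state.

**Theorem 2.1.** *Assume Hypothesis 1 with $I$ finite. Let $\alpha\in(0,1/2)$, and suppose that the initial states $\rho_0^\gamma$ converge to $P_i$. Let $\tau$ be the first time at which $p_i(\rho^\gamma_t)\le1-\alpha$. Let $J\ne i$ be the first index that maximizes $p_J(\rho^\gamma_\tau)$ among the indices other than $i$, and put $c=c_{iJ}(\rho^\gamma_\tau)$. Then, for all $t>0$, $j\ne i$ and continuous $\varphi$,*

$$
\lim_{\gamma\to\infty}\mathbb E\big[\varphi(c);\,J=j,\ \tau\le t\big]=\frac{\lambda_{ij}}{\alpha}\int\varphi\,d\mu_{ij}\int_0^te^{-\lambda_iu/\alpha}du .
$$

*Moreover, $\mathbf 1_{\{\tau\le t\}}\big\|[\rho^\gamma_\tau]-\mathsf A_{iJ}(\alpha,c)\big\|\to0$ in probability.*

*Proof.* See Section 3.4. ∎

Our main result is the following.

**Theorem 2.2.** *Assume Hypotheses 1 and 2, and let $0<T_0<T$. As $\gamma\to\infty$, the graph*

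$$
\mathcal S^\gamma=\{(t,[\rho^\gamma_t]):T_0\le t\le T\}
$$

*converges in law to $\mathcal S$ for the Hausdorff metric. This holds jointly with the convergence in law of $\rho^\gamma$ to $P_X$ in $L^1([0,T])$.*

*Proof.* See Section 3.5 for finite $I$ and Section 3.6 for infinite $I$. ∎

**Remark 2.2.** Suppose that $N_\ell=0$ or $V_\ell=0$ for each $\ell$. Then

$$
\lambda_{ij}=\sum_\ell|(V_\ell)_{ji}|^2+\frac{|K_{ji}|^2}{|a|^2}\sum_\ell|z_\ell|^2 ,
$$

and we recover the jump process of [4, 6].

**Remark 2.3.** The rates $\lambda_{ij}$, and hence the heights, do not depend on the efficiencies as long as (H1.3) holds. The coherences do. If every detector has efficiency less than one, then $\beta_{ij}>0$ for all pairs and $\mathcal S$ consists of diagonal states. In that case Theorem 2.2 also holds with $\rho^\gamma_t$ in place of $[\rho^\gamma_t]$.

### 2.4 Examples

#### 2.4.1 The Wonham filter

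Let $I$ be finite and $H=0$. Take one recorded channel $\gamma N$, where $N$ is diagonal with distinct real entries. For each pair $i\neq j$, take one lost channel $\sqrt{\lambda_{ij}}\,|e_j\rangle\langle e_i|$. For diagonal $\rho_0$, equation (1) is the Wonham filter of a Markov chain observed in small white noise.

Here $\Gamma_{ij}=\lambda_{ij}$, so $\mu_{ij}=\delta_0$. Theorem 2.2 extends the two-state spike law to any number of states. It shows that the filter is asymptotically confined to the edges of the simplex. In particular, a jump between two values of the signal gives no macroscopic weight to the values that lie between them.

#### 2.4.2 Photon number of a driven cavity

Let $\mathfrak h=\ell^2(\mathbb Z_+)$, let $\mathsf a$ be the annihilation operator, and put $N=\mathsf a^\dagger\mathsf a$. Take $H=\gamma\Omega(\mathsf a+\mathsf a^\dagger)$ with $\Omega>0$. The recorded channel is $\gamma\sqrt\eta N$, with $0<\eta\le1$. The lost channels are $\gamma\sqrt{1-\eta}N$, $\sqrt{\Gamma_\downarrow}\,\mathsf a$ and $\sqrt{\Gamma_\uparrow}\,\mathsf a^\dagger$. Then

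$$
\lambda_{n,n+1}=(n+1)(4\Omega^2+\Gamma_\uparrow),\qquad \lambda_{n,n-1}=n(4\Omega^2+\Gamma_\downarrow).
$$

These rates grow linearly, so (H2.2) holds.

Suppose that $\operatorname{Tr}(N^2\rho_0N^2)<\infty$. Remark 2.1 applies with $\mathsf C=N^2$. Indeed, on finitely supported vectors the form in its last condition is tridiagonal, with entries $O(n^4)$.

For $\eta<1$ the spikes are diagonal. For $\eta=1$, the coherence of an upward spike has mean $4\Omega^2/(4\Omega^2+\Gamma_\uparrow)$. The spikes consist of pure states if, in addition, $\Gamma_\uparrow=\Gamma_\downarrow=0$.

## 3. Proofs

**Notation.** In Sections 3.1–3.5, $I$ is finite and $\gamma$ is large. We put $\varepsilon=1/\gamma$ and $\Lambda=\log\gamma$, and we use the fast time $s=\gamma^2t$. The coefficients of (1) and (2) then become

$$
H=D^\gamma+\varepsilon K^\gamma,\qquad L_\ell=N^\gamma_\ell+\varepsilon V^\gamma_\ell .
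$$

The letters $C$ and $\delta_0$ denote positive constants that depend neither on $\gamma$ nor on the initial state. We write $q(\rho)=1-\max_jp_j(\rho)$.

Norms of wave functions are taken in $\mathcal K$ or $\mathcal K_0$, and we set

$$
\|x\|_{[S]}=\sup_{\sigma\le S}\big(\mathbb E_{\mathbb Q}\|x_\sigma\|^2\big)^{1/2},
$$

where $\sigma$ runs over the $(\mathcal G_s)$-stopping times. By Fubini's theorem, $\mathbb E_{\mathbb Q}\|x_\sigma\|^2$ is also the mean square of the norm in $L^2(\mathbb N;\mathfrak h)$.

If $\sigma$ is bounded and $\Theta\ge0$ is $\mathcal G_\sigma$-measurable, then (3) gives

$$
\mathbb E_{\mathbb P}\Theta=\mathbb E_{\mathbb Q}\big[\Theta\,\|\phi_\sigma\|^2\big]. \tag{5}
$$

### 3.1 Comparison with the non-demolition dynamics

**Lemma 3.1.** *Suppose that $G+G^*+\sum_\ell L_\ell^*L_\ell=0$ and $\|L_\ell\|\le C$. Let $S\ge1$, and let $x$ solve*

$$
dx=(Gx+f^0)\,ds+\sum_{\ell=1}^M(L_\ell x+f^\ell)\,dB^\ell
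$$

*with deterministic $x_0$. Suppose that $\sum_{\ell=0}^M\mathbb E_{\mathbb Q}\|f_s^\ell\|^2\le\delta^2$ for $s\le S$. Then $\|x\|_{[S]}\le C(\|x_0\|+S\delta)$.*

*Proof.* The supremum of the norm of $x$ on $[0,S]$ is square integrable. Hence $\|x\|_{[S]}<\infty$, and the stochastic integral in Itô's formula is a martingale. It follows that

$$
\mathbb E_{\mathbb Q}\|x_\sigma\|^2=\|x_0\|^2+\mathbb E_{\mathbb Q}\int_0^\sigma\Big(2\Re\big\langle x,f^0+\sum_{\ell\geq1} L_\ell^*f^\ell\big\rangle+\sum_{\ell\geq1}\|f^\ell\|^2\Big)ds .
$$

Therefore $\|x\|_{[S]}^2\le\|x_0\|^2+CS\delta\|x\|_{[S]}+S\delta^2$, which proves the claim. ∎

We denote by $\bar\phi,\bar\varrho,\bar\rho$ the objects obtained by setting $K^\gamma=V_\ell^\gamma=0$. The coordinates of (2) then decouple, as in [7, 15]. Define $r^\gamma_j$ and $\beta^\gamma_{jk}$ from $N^\gamma_\ell$, and put

$$
\mathcal E_j(s)=\exp\big(2r_j^\gamma\cdot B_s-2|r^\gamma_j|^2s\big).
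$$

Solving the scalar equations and averaging over $\Omega_u$ gives

$$
(\bar\varrho_s)_{jj}=p_j(\rho_0)\,\mathcal E_j(s),\qquad |(\bar\varrho_s)_{jk}|^2=|(\rho_0)_{jk}|^2\,\mathcal E_j(s)\,\mathcal E_k(s)\,e^{-\beta^\gamma_{jk}s}. \tag{6}
$$

Each $\mathcal E_j$ is a $\mathbb Q$-martingale, and so is $e^{|r^\gamma_j-r^\gamma_k|^2s/2}\sqrt{\mathcal E_j\mathcal E_k}$.

For non-negative numbers we have $\min_j\sum_{k\ne j}x_k\le\sum_{j<k}\sqrt{x_jx_k}$. Thus (H1.3) yields

$$
\mathbb E\,q(\bar\rho_s)=\mathbb E_{\mathbb Q}\min_j\|(1-P_j)\bar\phi_s\|^2\le Ce^{-\delta_0s}, \tag{7}
$$

where the first expectation is taken under the physical law of $\bar\rho$.

**Lemma 3.2.** *The following estimates hold for every initial state.*

*(a) If $s\ge\Lambda^2$, then $\mathbb E_{\mathbb P}\,q(\rho_s)\le C\varepsilon^2\Lambda^4$.*

*(b) Let $\bar\rho$ have the same initial state and the same driving noise $W$ as $\rho$. There is a constant $\theta>0$ such that, with $R=\theta\Lambda$,*

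$$
\mathbb E_{\mathbb P}\sup_{s\le R+1}\|\rho_s-\bar\rho_s\|^4\le C\varepsilon^3 .
$$

*Proof.* (a) By the Markov property we may assume that $s=\Lambda^2$. The difference $\phi-\bar\phi$ satisfies the assumptions of Lemma 3.1 with $\delta=C\varepsilon$. Using (5) and (7) we obtain

$$
\mathbb E_{\mathbb P}\,q(\rho_s)=\mathbb E_{\mathbb Q}\min_j\|(1-P_j)\phi_s\|^2\le Ce^{-\delta_0\Lambda^2}+2\|\phi-\bar\phi\|^2_{[\Lambda^2]}\le C\varepsilon^2\Lambda^4 .
$$

(b) On the compact set of states, the coefficients of the two equations are uniformly Lipschitz and differ by $O(\varepsilon)$. Apply the Burkholder and Gronwall inequalities on successive unit intervals. This bounds the expectation by $C\varepsilon^4e^{CR}$, and it suffices to choose $\theta$ small. ∎

### 3.2 The local model

Fix $i\ne j$, and omit these indices from $\lambda,\Gamma,\beta,\mu$. The amplitude of $e_j$ near $P_i$ will be approximated by $\varepsilon\xi$, where

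$$
d\xi=a\xi\,ds+\sum_{\ell=1}^M(z_\ell\xi+w_\ell)\,dB^\ell,\qquad\xi_0=0. \tag{8}
$$

We regard $\xi_s$ as a vector of $L^2(\Omega_u)$.

We call a Lipschitz function $\varphi$ on $[0,1]$ *admissible* if $\beta=0$ or $\varphi$ is constant. For vectors $x\ne0$ and $y$ in a Hilbert space, put

$$
F(x,y)=\|y\|^2\,\varphi\Big(\frac{|\langle x,y\rangle|^2}{\|x\|^2\|y\|^2}\Big),\qquad F(x,0)=0 .
$$

Since $\big\|x/\|x\|-x'/\|x'\|\big\|\le2\|x-x'\|/\|x\|$, we have

$$
|F(x,y)-F(x',y')|\le C(\|y\|+\|y'\|)\|y-y'\|+C\|y\|^2\frac{\|x-x'\|}{\|x\|}. \tag{9}
$$

For $y\in L^2(\Omega_u)$ we write $f(y)=F(1,y)$.

**Lemma 3.3.** *We have $\mathbb E_{\mathbb Q}|\xi_s|^2=\lambda s$, and $\|\xi\|_{[S]}\le C\sqrt S$ for $S\ge1$. The measure $\mu$ is well defined, and for every admissible $\varphi$,*

$$
\lim_{S\to\infty}\frac1S\,\mathbb E_{\mathbb Q}f(\xi_S)=\lambda\int\varphi\,d\mu .
$$

*Proof.* Define $\zeta$ by $\bar\zeta a=-\sum_\ell z_\ell\bar w_\ell$. Since $2\Re a+\sum_\ell|z_\ell|^2=0$, Itô's formula shows that $|\xi_s+\zeta|^2-\lambda s$ is a martingale. Together with $\mathbb E_{\mathbb Q}\xi_s=0$, this gives the first two assertions. It also gives the limit when $\varphi$ is constant or $\lambda=0$.

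Suppose now that $\beta=0$ and $\lambda>0$. We first define $U$. For $s<s'$ let

$$
U[s,s']=E_s^{-1}\int_s^{s'}\frac{E_s}{E_t}\,(w\cdot dY_t-z\cdot w\,dt).
$$

The integral is an ordinary Itô integral, and $U[s,s']$ is additive in the interval. We have

$$
|E_s|^{-1}=\exp\big(-b\cdot\widetilde B_s-|b|^2|s|\big),
$$

whose mean is $e^{-|b|^2|s|/2}$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\,|U[s,s']|^{1/2}\le Ce^{-|b|^2|s|/4}\qquad\text{for }s<s'\le s+1 .
$$

Hence $U[s,s']$ converges in probability as $s\to-\infty$ and $s'\to\infty$. The limit is $U$. Moreover, $0<Z<\infty$ almost surely.

Let $E^B$, $U^B_S$ and $Z^B_S$ be defined like $E$, $U$ and $Z$, with $B$ in place of $Y$ and with integrals over $[0,S]$. Since $z_\ell=0$ for $\ell>m$, variation of constants in (8) gives

$$
\langle1,\xi_S\rangle=E^B_SU^B_S,\qquad\|\xi_S\|^2=|E^B_S|^2\big(|U^B_S|^2+\Gamma Z^B_S\big).
$$

Put $c_S=|\langle 1,\xi_S\rangle|^2/\|\xi_S\|^2$. For $\varphi(c)=(1-c)\psi(c)$ with $\psi$ continuous, we obtain

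$$
\mathbb E_{\mathbb Q}f(\xi_S)=\Gamma\int_0^S\mathbb E_{\mathbb Q}\Big[\big|E^B_S/E^B_t\big|^2\,\psi(c_S)\Big]dt .
$$

This change of measure at a uniformly chosen time is a device from change-point analysis [16].

Under the density $|E^B_S/E^B_t|^2$, Girsanov's theorem shows that $(B_{t+s}-B_t)_{-t\le s\le S-t}$ has the law of $Y$ on that interval. If $\Gamma>0$, the integrand therefore converges to the expectation in (4) as $t\to\infty$ and $S-t\to\infty$. If $\Gamma=0$, the whole expression vanishes.

The maps $\varphi\mapsto\mathbb E_{\mathbb Q}f(\xi_S)/(\lambda S)$ are probability measures on $[0,1]$. We have shown that they converge on the constants and on the functions $(1-c)\psi$. These functions span a dense subspace of $C[0,1]$. Hence the measures converge weakly, and their limit is characterized by (4). ∎

### 3.3 The probability of an exit in a short window

From now on $S=\Lambda^5$. We fix $\alpha\in(0,1/2)$, and $\tau$ is the first fast time at which $p_i(\rho_s)\le1-\alpha$. Constants may depend on $\alpha$ and $\varphi$.

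**Lemma 3.4.** *Let $j\ne i$ and let $\varphi$ be admissible. Uniformly over the initial states with $q_0:=1-p_i(\rho_0)<\alpha$,*

$$
\mathbb E_{\mathbb P}\big[p_j(\rho_\tau)\,\varphi(c_{ij}(\rho_\tau));\,\tau\le S\big]=\varepsilon^2S\,\lambda_{ij}\int\varphi\,d\mu_{ij}+O\big(q_0+\varepsilon\sqrt{Sq_0}\big)+o(\varepsilon^2S).
$$

*Proof.* **First, we approximate the wave functions.** Equation (1) is unchanged by the substitution

$$
L_\ell\to L_\ell-n^\gamma_{\ell i},\qquad G\to G+\sum_\ell\Big(\overline{n^\gamma_{\ell i}}\,L_\ell-\tfrac12|n^\gamma_{\ell i}|^2\Big)+\mathrm i\omega_i^\gamma , \tag{10}
$$

where $n^\gamma_{\ell i}$ and $\omega^\gamma_i$ are the diagonal entries of $N^\gamma_\ell$ and $D^\gamma$. The substitution also preserves $G+G^*+\sum_\ell L_\ell^*L_\ell=0$. We may therefore use (2) and (3) with the new coefficients.

Let a superscript $k$ refer to the pair $(i,k)$. For $k\neq i$, the new coefficients satisfy

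$$
\begin{aligned}
Ge_i&=\varepsilon\sum_{k\ne i}g^ke_k+O(\varepsilon^{1+\kappa}), & L_\ell e_i&=\varepsilon V_\ell e_i+O(\varepsilon^{1+\kappa}),\\
Ge_k&=a^ke_k+O(\varepsilon^\kappa), & L_\ell e_k&=z^k_\ell e_k+O(\varepsilon^\kappa).
\end{aligned} \tag{11}
$$

Put $\chi=\phi_0(i)/\|\phi_0(i)\|$, so that $\|\phi_0-e_i\otimes\chi\|^2\le2q_0$. By (8), the process $u^k=\xi^k-g^k/a^k$ solves

$$
du^k=(a^ku^k+g^k)\,ds+\sum_\ell\big(z^k_\ell u^k+(V_\ell)_{ki}\big)dB^\ell .
$$

Consider the difference $\phi-(e_i+\varepsilon\sum_ku^ke_k)\otimes\chi$. By (11) and Lemma 3.3, it satisfies the assumptions of Lemma 3.1 with $\delta=C\varepsilon^{1+\kappa}\sqrt S$. We have $\varepsilon^\kappa S^{3/2}\to0$, and $u^k-\xi^k$ is constant. Hence

$$
\tilde\phi=\Big(e_i+\varepsilon\sum_{k\ne i}\xi^ke_k\Big)\otimes\chi\quad\text{satisfies}\quad\|\phi-\tilde\phi\|_{[S]}\le\Delta:=C(\sqrt{q_0}+\varepsilon). \tag{12}
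$$

**Second, we pass to the local model at time $\tau$.** By (5), the expectation in the lemma equals

$$
\mathbb E_{\mathbb Q}\big[F(\phi_\tau(i),\phi_\tau(j));\,\tau\le S\big].
$$

Since $\alpha<1/2$, we have $\|\phi_\tau(j)\|\le\|\phi_\tau(i)\|$. Thus (9) gives

$$
\big|F(\phi_\tau(i),\phi_\tau(j))-\varepsilon^2f(\xi^j_\tau)\big|\le C\big(\varepsilon\|\xi^j_\tau\|+\|\phi_\tau-\tilde\phi_\tau\|\big)\|\phi_\tau-\tilde\phi_\tau\| .
$$

By (12) and Lemma 3.3, the expectation therefore differs from $\varepsilon^2\mathbb E_{\mathbb Q}[f(\xi^j_\tau);\tau\le S]$ by at most

$$
C(\varepsilon\sqrt S+\Delta)\Delta. \tag{13}
$$

**Third, we replace $\tau$ by $S$.** On $\{\tau\le S\}$ we have $\|P_i\phi_\tau\|\le C\|(1-P_i)\phi_\tau\|$, while $\|P_i\tilde\phi_\tau\|=1$. Hence, on this event,

$$
1\le C\Big(\varepsilon\sum_k\|\xi^k_\tau\|+\|\phi_\tau-\tilde\phi_\tau\|\Big).
$$

It follows that $\mathbb Q(\tau\le S)\le C(\varepsilon^2S+\Delta^2)$.

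On the same event, write $\xi^j_S=\mathsf e\,\xi^j_\tau+\xi'$. Here $\mathsf e$ is the propagator from $\tau$ to $S$ of the homogeneous part of (8), and $\xi'$ is the solution of (8) started from $0$ at time $\tau$. Given all the noises up to time $\tau$, the mean of $|\mathsf e|^2$ is $1$ and the mean of $|\xi'|^2$ is at most $\lambda_{ij}S$.

If $\beta_{ij}=0$, then $\mathsf e$ depends only on the record, and so $f(\mathsf e\,\xi^j_\tau)=|\mathsf e|^2f(\xi^j_\tau)$. If $\varphi$ is constant, then $f$ is a multiple of the squared norm. In both cases,

$$
\mathbb E_{\mathbb Q}\big[f(\mathsf e\,\xi^j_\tau);\tau\le S\big]=\mathbb E_{\mathbb Q}\big[f(\xi^j_\tau);\tau\le S\big].
$$

Applying (9) and the Cauchy–Schwarz inequality we get

$$
\varepsilon^2\Big|\mathbb E_{\mathbb Q}\big[f(\xi^j_S)-f(\xi^j_\tau);\tau\le S\big]\Big|\le C\varepsilon^2S\sqrt{\mathbb Q(\tau\le S)}\le C\varepsilon^2S\big(\varepsilon\sqrt S+\Delta\big). \tag{14}
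$$

**Finally, we remove the restriction $\tau\le S$.** On $\{\tau>S\}$ we have $p_j(\rho_S)\le q(\rho_S)$. Combining (12), (5) and Lemma 3.2(a) yields

$$
\varepsilon^2\,\mathbb E_{\mathbb Q}\big[\|\xi^j_S\|^2;\tau>S\big]\le2\,\mathbb E_{\mathbb P}\,q(\rho_S)+2\Delta^2\le C(\varepsilon^2\Lambda^4+\Delta^2). \tag{15}
$$

The sum of (13), (14) and (15) is $O(q_0+\varepsilon\sqrt{Sq_0})+o(\varepsilon^2S)$. Lemma 3.3, applied to $\mathbb E_{\mathbb Q}f(\xi^j_S)$, completes the proof. ∎

### 3.4 Proof of Theorem 2.1

**First, we sum over windows.** Apply Lemma 3.4 at the times $nS$, on the events $\{\tau>nS\}$. For $n\ge1$, Lemma 3.2(a) gives

$$
\mathbb E\big[1-p_i(\rho_{nS});\,\tau>nS\big]\le C\varepsilon^2\Lambda^4 .
$$

The mean error of each of these windows is therefore

$$
O\big(\varepsilon^2\Lambda^4+\varepsilon^2\sqrt S\Lambda^2\big)+o(\varepsilon^2S)=o(\varepsilon^2S).
$$

The error of the first window tends to zero, since $q_0\to0$. A slow time interval of bounded length contains $O(1/(\varepsilon^2S))$ windows. Hence, uniformly for bounded $t$,

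$$
\mathbb E\big[p_j(\rho_\tau)\varphi(c_{ij}(\rho_\tau));\,\varepsilon^2\tau\le t\big]=\lambda_{ij}\int\varphi\,d\mu_{ij}\int_0^t\mathbb P(\varepsilon^2\tau>u)\,du+o(1). \tag{16}
$$

The last, incomplete window is negligible by Lemma 3.4 with $\varphi=1$.

Take $\varphi=1$, sum over $j$, and use $\sum_{j\ne i}p_j(\rho_\tau)=\alpha$. Gronwall's lemma then gives

$$
\mathbb P(\varepsilon^2\tau>t)\to e^{-\lambda_it/\alpha}. \tag{17}
$$

**Second, we show that the exit takes place near an arc.** Define

$$
\Psi(\rho)=\sum_{j<k,\ j,k\ne i}\sqrt{\rho_{jj}\rho_{kk}}+\sum_{j\ne i,\ \beta_{ij}>0}\frac{|\rho_{ij}|^2}{\rho_{ii}} .
$$

This function is homogeneous of degree one and is at most $C(1-p_i)$ on states. It is uniformly continuous on the states with $p_i\ge1/4$.

By (6), $e^{\delta_0s}\Psi(\bar\varrho_s)$ is a $\mathbb Q$-supermartingale for small $\delta_0$. Hence $e^{\delta_0s}\Psi(\bar\rho_s)$ is a supermartingale under the physical law of $\bar\rho$. For $\delta>0$ it follows that

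$$
\mathbb P\Big(\sup_{s\ge R}\Psi(\bar\rho_s)>\delta\Big)\le C\delta^{-1}e^{-\delta_0R}\big(1-p_i(\rho_0)\big).
$$

Let $s_n=\Lambda^2+n$, and start the comparison of Lemma 3.2(b) at time $s_n$, on the event $\{\tau>s_n\}$. Using also Lemma 3.2(a), we obtain

$$
\mathbb P\big(\tau\in[s_n+R,\,s_n+R+1],\ \Psi(\rho_\tau)>2\delta\big)\le C_\delta\big(\varepsilon^3+\varepsilon^{2+\delta_0\theta}\Lambda^4\big).
$$

The sum of these bounds over $n\le t\varepsilon^{-2}$ tends to zero. By (17), $\mathbb P(\tau\le\Lambda^2+R)$ also tends to zero. Thus $\Psi(\rho_\tau)\to0$ in probability on $\{\varepsilon^2\tau\le t\}$.

For $k\ne i,J$ we have $p_k(\rho_\tau)\le\Psi(\rho_\tau)$. If $\beta_{iJ}>0$, we also have $c\le C\Psi(\rho_\tau)$, because $p_J(\rho_\tau)\ge\alpha/|I|$. Since $|\rho_{kl}|^2\le p_kp_l$, the second assertion of the theorem follows.

Moreover, $p_j(\rho_\tau)-\alpha\mathbf 1_{\{J=j\}}\to0$ in probability on $\{\varepsilon^2\tau\le t\}$. Combining this with (16) and (17) gives the first assertion for admissible $\varphi$. If $\beta_{ij}=0$, the general case follows by density. If $\beta_{ij}>0$, it follows because $c\to0$ on $\{J=j\}$. ∎

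### 3.5 Proof of Theorem 2.2 for finite $I$

We first describe what happens just after an exit.

**Lemma 3.5.** *Let $k_R$ be the index of a largest population of $\rho_R$.*

*(a) For any initial states $\rho_0^\gamma$, we have $q(\rho_R)\to0$ in probability and $\mathbb P(k_R=k)-p_k(\rho_0^\gamma)\to0$.*

*(b) Suppose that $[\rho_0^\gamma]\to\mathsf A_{ij}(\alpha,c)$, where $c=0$ if $\beta_{ij}>0$. Then*

$$
\sup_{s\le R}\big\|[\rho_s]-\mathsf A_{ij}(p_j(\rho_s),c)\big\|\to0\quad\text{in probability}.
$$

*Moreover, $(\max_{s\le R}p_j(\rho_s),\,k_R)$ converges in law to a pair $(h,k)$. Here $\mathbb P(h\ge x)=\alpha/x$ for $\alpha\le x\le1$, while $k=j$ if $h=1$ and $k=i$ otherwise.*

*Proof.* By Lemma 3.2(b) it suffices to consider $\bar\rho$. Its populations are continuous bounded martingales, so (a) follows from (7).

In case (b), Doob's inequality shows that the populations other than $p_i$ and $p_j$ tend to zero in probability, uniformly in time. By (6),

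$$
c_{ij}(\bar\rho_s)=c_{ij}(\rho^\gamma_0)\,e^{-\beta^\gamma_{ij}s}.
$$

If $\beta_{ij}=0$, then $\beta^\gamma_{ij}R\to0$ by (H1.2). This proves the first claim.

For $x\in(\alpha,1)$, stop $p_j(\bar\rho_s)$ when it reaches $x$ or at time $R$. On the event that $x$ is not reached, the mean of $p_j(\bar\rho_R)$ tends to zero by (7). Hence the probability of reaching $x$ tends to $\alpha/x$.

Finally, $\mathbb P(k_R=j)\to\alpha$ and $\mathbb P(k_R=i)\to1-\alpha$. On $\{k_R=j\}$ the maximum tends to one in probability. Since the limit $h$ equals $1$ with probability $\alpha$, the joint law is as stated. ∎

Fix $\alpha\in(0,1/2)$. Put $\sigma_0=R$, and let $i_0$ be the index of a largest population at time $\sigma_0$. For $k\ge1$ we define recursively:

- $\tau_k$ is the first time after $\sigma_{k-1}$ at which $p_{i_{k-1}}\le1-\alpha$;
- $J_k$ and $c_k$ are the marks of this exit, as in Theorem 2.1;
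- $\sigma_k=\tau_k+R$, and $h_k$ is the maximum of $p_{J_k}$ on $[\tau_k,\sigma_k]$;
- $i_k$ is the index of a largest population at time $\sigma_k$.

Theorem 2.1 and Lemma 3.5 hold along arbitrary convergent sequences of initial states. We can therefore apply them alternately, using the strong Markov property.

Since $\varepsilon^2R\to0$, we conclude that $i_0$ and the points $(\varepsilon^2\tau_k,J_k,h_k,c_k,i_k)$ with $\varepsilon^2\tau_k\le T$ converge jointly in law. In the limit, $i_0$ has the law of $X_0$. From the state $i$, the next point arrives at rate $\lambda_i/\alpha$, and it has direction $j$ with probability $\lambda_{ij}/\lambda_i$. Its coherence has law $\mu_{ij}$. Its height is independent of the coherence and satisfies $\mathbb P(h\ge x)=\alpha/x$. The state changes to $j$ exactly when $h=1$.

This is the law of the active points of Definition 2.1 with height at least $\alpha$. Almost surely they are finitely many in $[0,T]$, and none occurs at time $T_0$ or $T$.

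From such a list of points we build a step function and a compact set, by the rule of Definition 2.1. This construction is continuous at almost every limiting list. Let $\mathcal S^\gamma_\alpha$ be the set built from the trajectory, and let $\mathcal S_\alpha$ be the set built from the limit. Then $\mathcal S^\gamma_\alpha$ converges in law to $\mathcal S_\alpha$, jointly with the step functions.

It remains to compare $\mathcal S^\gamma$ with $\mathcal S^\gamma_\alpha$. Between $\sigma_{k-1}$ and $\tau_k$, the state is within $C\sqrt\alpha$ of $P_{i_{k-1}}$. The interval $[\tau_k,\sigma_k]$ has vanishing length in slow time. On it, Lemma 3.5 shows that $[\rho_s]$ stays close to the arc

$$
\{\mathsf A_{i_{k-1}J_k}(x,c_k):0\le x\le h_k\}.
$$

By continuity of $p_{J_k}$, the trajectory passes close to every point of this arc with $x\ge\alpha$. The rest of the arc is within $C\sqrt\alpha$ of $P_{i_{k-1}}$.

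The Hausdorff distance between $\mathcal S^\gamma$ and $\mathcal S^\gamma_\alpha$ is thus at most $C\sqrt\alpha$ plus a term that tends to zero in probability. Here $C$ does not depend on $\alpha$. The same bound holds for the $L^1$ distance between $\rho^\gamma$ and its step function. Finally, $\mathcal S_\alpha$ is within $C\sqrt\alpha$ of $\mathcal S$. Letting $\alpha\to0$ proves the theorem (see [10, Theorem 3.2]). ∎

### 3.6 Proof of Theorem 2.2 for infinite $I$

We return to the slow time $t\in[0,T]$. For a finite set $\mathsf F\subset I$, let $P_{\mathsf F}$ be the projection onto $\ell^2(\mathsf F)$.

**First, we check that $\phi$ is continuous in $\mathcal K$.** The equation for $\phi(j)$ involves finitely many coordinates, and each of them is bounded in mean square. So the supremum over $[0,T]$ of the $\ell^2(\mathbb N)$-norm of $\phi(j)$ is square integrable. By dominated convergence, $\phi(j)$ is continuous in $\mathcal K_0$.

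By (H2.1), the paths are compact in $L^2(\mathbb N;\mathfrak h)$, and their squared norms at stopping times are uniformly integrable. Hence $\|(1-P_{\mathsf F})\phi\|_{[T]}\to0$ as $\mathsf F\uparrow I$. Applying this at hitting times shows that $P_{\mathsf F}\phi$ is Cauchy in probability for the uniform norm on $[0,T]$. This proves the claim.

**Second, we construct test observables.** We use the usual correctors of homogenization (compare [6]). For a matrix $Y$ with finite support, write

$$
\mathcal L^*Y:=G^*Y+YG+\sum_\ell L_\ell^*YL_\ell=\gamma^2\mathcal A_0Y+\gamma\mathcal A_1Y+\mathcal A_2Y ,
$$

where $\mathcal A_k$ collects the terms of degree $k$ in $K^\gamma$ and the $V^\gamma_\ell$.

The map $\mathcal A_0$ annihilates diagonal matrices. It multiplies the entry $(j,k)$ by a number with real part $-\frac12\sum_\ell|n^\gamma_{\ell j}-n^\gamma_{\ell k}|^2$. The map $\mathcal A_1$ sends diagonal matrices to matrices with zero diagonal.

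Let $u$ be a real diagonal matrix supported in $\mathsf F$. For large $\gamma$ we define

$$
u_1=-\mathcal A_0^{-1}\mathcal A_1u,\qquad u_2=-\mathcal A_0^{-1}\big(\mathcal A_2u+\mathcal A_1u_1\big)_{\text{off-diagonal}},\qquad \hat u=u+\gamma^{-1}u_1+\gamma^{-2}u_2 .
$$

The matrix $\hat u$ is Hermitian and is supported within graph distance $2$ of $\mathsf F$. We claim that

$$
\mathcal L^*\hat u=\mathcal Ju+o(1),\qquad\text{where }(\mathcal Ju)_i=\sum_j\lambda_{ij}(u_j-u_i). \tag{18}
$$

By construction, $\mathcal L^*\hat u$ equals the diagonal part of $\mathcal A_2u+\mathcal A_1u_1$, up to $O(1/\gamma)$. Take $u=P_j$ and $i\ne j$, and put $v_\ell=(V_\ell)_{ji}$. The substitution (10) leaves each $\mathcal A_k$ unchanged. Using it, we find in the limit $\gamma\to\infty$ that

$$
(\mathcal A_2u)_{ii}=\sum_\ell|v_\ell|^2,\qquad (u_1)_{ji}=-\frac{g+\sum_\ell\bar z_\ell v_\ell}{\bar a},\qquad(\mathcal A_1u_1)_{ii}=2\Re\big(\bar g\,(u_1)_{ji}\big).
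$$

Since $-2\Re(1/\bar a)=\sum_\ell|z_\ell|^2/|a|^2$, the first and third quantities add up to

$$
\sum_\ell|v_\ell-z_\ell g/a|^2=\lambda_{ij}.
$$

The construction is linear and local, and it gives zero for $u=1$. This determines the entry $(j,j)$ and proves (18).

**Third, we compare the system with a truncation.** Let $\mathsf F'$ be the set of points within distance $3$ of $\mathsf F$. Compress $H$ and the $L_\ell$ to $\ell^2(\mathsf F')$. Let $\phi'$ solve the resulting equation (2), with the same noises and with

$$
\phi'_0=P_{\mathsf F'}\phi_0/\|P_{\mathsf F'}\phi_0\| .
$$

The coordinates of $y=\phi+\phi'$ within distance $2$ of $\mathsf F$ satisfy the untruncated equation (2).

Let $u(t)_j$ be the probability that the chain started at $j$ stays in $\mathsf F$ during $[0,T-t]$. Then $0\le u\le1$, and $u$ vanishes outside $\mathsf F$. The function $\partial_tu+\mathcal Ju$ vanishes on $\mathsf F$ and is non-negative elsewhere. Put

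$$
\pi_{\mathsf F}=1-\sum_jp_j(\rho_0)\,u(0)_j .
$$

This is the probability that $X$ is outside $\mathsf F$ at some time in $[0,T]$. By (H2.2), it tends to zero as $\mathsf F\uparrow I$.

Apply Itô's formula to $\langle y_t,\hat u(t)y_t\rangle$. It involves finitely many coordinates, so the stochastic integral is a martingale by the first step. Using (18) and $\mathbb E_{\mathbb Q}\|y_\sigma\|^2\le4$, we obtain, uniformly over stopping times $\sigma\le T$,

$$
\mathbb E_{\mathbb Q}\|y_\sigma\|^2\ \ge\ \mathbb E_{\mathbb Q}\langle y_\sigma,\hat u(\sigma)y_\sigma\rangle-o(1)\ \ge\ \langle y_0,u(0)y_0\rangle-o(1)\ \ge\ 4(1-\pi_{\mathsf F})-o(1).
$$

Both $\|\phi_\sigma\|^2$ and $\|\phi'_\sigma\|^2$ have mean one. The parallelogram law therefore gives

$$
\limsup_{\gamma\to\infty}\|\phi-\phi'\|^2_{[T]}\le4\pi_{\mathsf F}. \tag{19}
$$

**Finally, we transfer the convergence.** Let $\rho'$ and $\mathbb P'$ be associated with $\phi'$ by (3). The total variation distance between $\mathbb P$ and $\mathbb P'$ on $\mathcal G_T$ is at most $2\|\phi-\phi'\|_{[T]}$.

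The partial trace contracts the trace norm, so

$$
\|\rho^\gamma_t-\rho'_t\|\le\frac{2\|\phi_t-\phi'_t\|}{\|\phi_t\|}.
$$

Apply (5) at the first time at which $\|\phi_t-\phi'_t\|\ge\delta\|\phi_t\|$. This yields

$$
\mathbb P\Big(\sup_{t\le T}\|\rho^\gamma_t-\rho'_t\|>2\delta\Big)\le\delta^{-2}\|\phi-\phi'\|^2_{[T]} .
$$

The truncated system satisfies Hypothesis 1, so Section 3.5 applies to it. Its parameters $\lambda_{ij}$ and $\mu_{ij}$ coincide with the original ones for $i,j\in\mathsf F'$. Its limit can therefore be coupled with $(\mathcal S,P_X)$ so that they agree outside an event of probability at most $\pi_{\mathsf F}$.

Let $\Theta$ be a bounded Lipschitz function of the graph and of the path in $L^1$. By (19),

$$
\limsup_{\gamma\to\infty}\big|\mathbb E\,\Theta(\mathcal S^\gamma,\rho^\gamma)-\mathbb E\,\Theta(\mathcal S,P_X)\big|\le C\big(\delta+\delta^{-2}\pi_{\mathsf F}+\sqrt{\pi_{\mathsf F}}\big),
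$$

where $C$ depends only on $\Theta$ and $T$. Letting $\mathsf F\uparrow I$ and then $\delta\to0$ completes the proof. ∎

## 4. Conclusions

We have identified the spike process of a strongly monitored quantum system with finitely or countably many pointer states. The heights obey the law known for a qubit, with the jump rates as the only parameters. The coherences form a second family of marks, which is destroyed by any fixed loss of detection efficiency. Both facts come from estimates on the linear equation for the lifted wave functions.

Our results do not describe the phases of the coherences. They also leave open degenerate measurements, for which (H1.3) fails, and counting measurements.

## References

[1] Ballesteros M, Crawford N, Fraas M, Fröhlich J and Schubnel B 2019 Perturbation theory for weak measurements in quantum mechanics, systems with finite-dimensional state space *Ann. Henri Poincaré* **20** 299

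[2] Barchielli A and Gregoratti M 2009 *Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case* (Lecture Notes in Physics 782) (Berlin: Springer)

[3] Bauer M and Bernard D 2018 Stochastic spikes and strong noise limits of stochastic differential equations *Ann. Henri Poincaré* **19** 653

[4] Bauer M, Bernard D and Tilloy A 2015 Computing the rates of measurement-induced quantum jumps *J. Phys. A* **48** 25FT02

[5] Bauer M, Bernard D and Tilloy A 2016 Zooming in on quantum trajectories *J. Phys. A* **49** 10LT01

[6] Benoist T, Bernardin C, Chetrite R, Chhaibi R, Najnudel J and Pellegrini C 2021 Emergence of jumps in quantum trajectories via homogenization *Commun. Math. Phys.* **387** 1821

[7] Benoist T and Pellegrini C 2014 Large time behavior and convergence rate for quantum filters under standard non demolition conditions *Commun. Math. Phys.* **331** 703

[8] Bernardin C, Chetrite R, Chhaibi R, Najnudel J and Pellegrini C 2023 Spiking and collapsing in large noise limits of SDEs *Ann. Appl. Probab.* **33** 417

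[9] Bernardin C, Chhaibi R, Najnudel J and Pellegrini C 2022 To spike or not to spike: the whims of the Wonham filter in the strong noise regime, arXiv:2211.02032

[10] Billingsley P 1999 *Convergence of Probability Measures* 2nd edn (New York: Wiley)

[11] Guo G 2026 Propagation of chaos for Belavkin equations beyond pure states, arXiv:2606.29557

[12] Kolb M and Liesenfeld M 2019 Stochastic spikes and Poisson approximation of one-dimensional stochastic differential equations with applications to continuously measured quantum systems *Ann. Henri Poincaré* **20** 1753

[13] Kolokoltsov V N 2025 On the mathematical theory of quantum stochastic filtering equations for mixed states, arXiv:2505.14605

[14] Mora C M 2025 System of stochastic interacting wave functions that model quantum measurements, arXiv preprint, March 2025

[15] Sarlette A and Rouchon P 2017 Deterministic submanifolds and analytic solution of the quantum stochastic differential master equation describing a monitored qubit *J. Math. Phys.* **58** 062106

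[16] Siegmund D and Yakir B 2000 Tail probabilities for the null distribution of scanning statistics *Bernoulli* **6** 191

[17] Tilloy A, Bauer M and Bernard D 2015 Spikes in quantum trajectories *Phys. Rev. A* **92** 052111
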